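# Matrix concentration from scalar log-Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that entropy decay for scalar functions controls operator-valued functions, uniformly in the state space and the coefficient algebra. Suppose a symmetric Markov semigroup satisfies the ordinary modified log-Sobolev inequality with constant $\alpha$. Then it relaxes in every operator-valued $L_p$ space in time $O(\alpha^{-1}\log p)$. This order is optimal, and improves exponentially on the known bound $O(\alpha^{-1}p)$. We deduce the noncommutative $L_p$ Poincaré inequality with constant $C\sqrt{p\log p/\alpha}$. In particular, every log-Sobolev measure satisfies a nonlinear matrix concentration inequality with dimensional factor $\sqrt{\log d\,\log\log d}$ in place of $\log d$.

## 1. Introduction

### Setting

Let $(\Omega,\mu)$ be a standard probability space. Write $E_\mu f=\int f\,d\mu$ and
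$$\operatorname{Ent}f=E_\mu(f\log f)-(E_\mu f)\log E_\mu f .$$
A *symmetric Markov operator* is a self-adjoint, positivity preserving operator $T$ on $L_2(\mu)$ with $T1=1$. Let $P_t=e^{-tA}$ be a strongly continuous semigroup of such operators. Our only hypothesis is that, for some $\alpha>0$,
$$\operatorname{Ent}(P_tf)\le e^{-\alpha t}\operatorname{Ent}f\qquad\text{for all } t\ge0 \text{ and all bounded scalar } f\ge0. \tag{1}$$
This is the integrated form of the modified log-Sobolev inequality. It follows from Gross's log-Sobolev inequality.

Let $\mathcal M$ be a von Neumann algebra with a normal faithful tracial state $\tau$, for instance $M_d(\mathbb C)$. Operators on scalar functions act on the first factor of the algebraic tensor product $L_\infty(\mu)\otimes\mathcal M$. Put $\|F\|_p=(E_\mu\tau|F|^p)^{1/p}$, and let $\|S\|_{p,\mathcal M}$ be the corresponding norm of an operator $S$. For self-adjoint $F$ set
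$$\Gamma_h(F)=\frac1{2h}\Big(P_h(F^2)-F\,P_hF-(P_hF)F+F^2\Big),\qquad \Gamma(F)=\lim_{h\downarrow0}\Gamma_h(F),$$
whenever the limit exists in $L_1$. If $F$ and $F^2$ lie in the domain of $A$, this is the usual carré du champ. The letters $C,c$ denote positive absolute constants.

### Previous results

Zeng [Z] studied the noncommutative Poincaré inequalities
$$\|F-E_\mu F\|_p\le K_p\,\|\Gamma(F)^{1/2}\|_p,\qquad 2\le p<\infty. \tag{2}$$
He proposed them as a substitute for the log-Sobolev inequality in proofs of concentration and transportation inequalities. Following [BL], he obtained $K_p=C\sqrt p$ for Gaussian spaces and their crossed products.

This raises the question of what the log-Sobolev inequality itself implies for operator-valued functions. Huang and Tropp [HT1, §1] single out its role in matrix concentration as unresolved. Three kinds of result are known.

- **Curvature.** The Bakry–Émery criterion gives $K_p=O(\sqrt p)$ [HT2]; see also [JZ].
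- **Matrix-valued entropy inequalities.** Gao, Junge, Xu and Zhang [GJXZ] obtain $K_p=O(\sqrt p)$ from a modified log-Sobolev inequality for the noncommutative semigroup itself. For $P_t\otimes\mathrm{id}$, this is the *complete* inequality of [GJL], which is not known to follow from (1). Its known proofs use the size of the state space or ultracontractivity [GR, GJLL], a completely bounded hypothesis [GW], curvature, or special structure [E].
- **Spectral gap.** A scalar spectral gap $\lambda$ gives $K_p=Cp/\sqrt\lambda$ [HT1, JW, GJXZ]; see also [ABY, GKS]. By interpolation it also gives $\|P_t-E_\mu\|_{p,\mathcal M}\le 2e^{-2\lambda t/p}$.

Under (1) alone, the best dimension-free bounds I know of are those in the last item, with $\lambda\ge\alpha/2$.

### New results

**Theorem 1.** *Let $T$ be a symmetric Markov operator such that $\operatorname{Ent}(Tf)\le\eta\operatorname{Ent}f$ for all bounded scalar $f\ge0$. Then for every $\mathcal M$ and every $2\le p<\infty$,*
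$$\|T-E_\mu\|_{p,\mathcal M}\le Cp^7\sqrt\eta .$$
*In particular, (1) implies $\|P_t-E_\mu\|_{p,\mathcal M}\le\frac14$ for all $t\ge C\alpha^{-1}\log p$.*

The power of $\eta$ and the order $\alpha^{-1}\log p$ are optimal, even for scalar functions (Section 6).

**Theorem 2.** *Assume (1). For every $\mathcal M$, every $2\le p<\infty$, and every self-adjoint $F\in L_\infty(\mu)\otimes\mathcal M$ for which $\Gamma(F)$ exists,*
$$\|F-E_\mu F\|_p\le C\sqrt{\frac{p\log p}{\alpha}}\;\|\Gamma(F)^{1/2}\|_p .$$

**Corollary 3 (matrix concentration).** *Let $\mu$ be a probability measure on $\mathbb R^n$ satisfying $\operatorname{Ent}(f^2)\le2\kappa E_\mu|\nabla f|^2$. Let $F$ be a $C^1$ map into the Hermitian $d\times d$ matrices with $\sum_i(\partial_iF)^2\le\sigma^2$. Put $\ell=\log(8d)$. Then, in operator norm,*
$$E_\mu\|F-E_\mu F\|\le C\sigma\sqrt{\kappa\,\ell\log\ell},$$
$$\mu\Big\{\|F-E_\mu F\|>\sigma\sqrt\kappa\,\big(C\sqrt{\ell\log\ell}+s\big)\Big\}\le e^{-s^2/2}\qquad(s\ge0).$$
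*The first bound also holds, with $\kappa=1/\alpha$, for any semigroup satisfying (1) and any bounded Hermitian $F$ with $\Gamma(F)\le\sigma^2$.*

**Corollary 4 (quantum memory).** *Assume (1), and let $x\mapsto\rho(x)$ be a measurable family of states on $b\ge1$ qubits. Then*
$$E_\mu\|P_t\rho-E_\mu\rho\|_{\rm tr}\le Cb^7e^{-\alpha t/2}.$$

If a memory stores $\rho(x)$ when the stationary process starts at $x$, then $P_t\rho(y)$ is its state given that the process is at $y$ at time $t$. So $b$ qubits about the starting point become useless after time $O(\alpha^{-1}\log 2b)$, just as $b$ classical bits do. Such a transfer is not automatic: some randomness extractors resist a classical memory but fail against an exponentially smaller quantum one [GKKRW].

**Corollary 5 (transportation).** *Assume (1). Let $\rho\in L_\infty(\mu)\bar\otimes\mathcal M$ be positive with $E_\mu\tau\rho=1$, and put $\mathcal H=E_\mu\tau(\rho\log\rho)$. For $F$ as in Theorem 2 with $\Gamma(F)\le1$,*
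$$\big|E_\mu\tau[F(\rho-E_\mu\rho)]\big|\le C\sqrt{\alpha^{-1}\mathcal H\log(2+\mathcal H)}.$$

**What is not proved.** Gaussian examples show that Theorem 2 is within a factor $\sqrt{\log p}$ of the best possible bound, and Corollary 3 within $\sqrt{\log\log d}$. I do not know whether these factors can be removed. I do not prove the complete modified log-Sobolev inequality.

### Method

Let $\pi$ be a posterior distribution of $X\sim\mu$. A list of $K$ samples from $\pi T$ determines the mean of $TF$ under $\pi$ up to an error of order $K^{-1/2}$. Yet the list carries at most $K\eta$ times as much information as $\pi$. Repeating this step gives a chain that forgets $X$ geometrically fast while the posterior mean of $TF$ moves slowly.

The number of steps needed depends on the size of $\Omega$. To remove this dependence, each step also draws many samples of the *later* stages of the chain. This definition is circular, and Brouwer's theorem resolves it. The extra samples make $T$ almost diagonal in the resulting martingale decomposition.

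The sampling step is Maurey's empirical method [P]. Related ideas are Aaronson's use of samples to simulate quantum messages [A] and the information bounds for broadcasting on trees in [EKPS]. Interpolating off-diagonal $L_2$ decay against uniform $L_p$ bounds is a classical device [DR].

## 2. Tools

For a finite sequence of self-adjoint $\mathcal M$-valued random variables and $2\le p<\infty$, write
$$[a_j]_p=\Big\|\sum_ja_j^2\Big\|_{p/2}^{1/2}.$$
This is a norm, and $\sum_j\|a_j\|_p^p\le[a_j]_p^p$. Conditional expectations satisfy $(\mathbb E[a\mid\mathcal F])^2\le\mathbb E[a^2\mid\mathcal F]$.

We use three published inequalities. Let $(\mathcal F_j)$ be a finite filtration, $(\xi_j)$ self-adjoint martingale differences, and $(b_j)$ positive, not necessarily adapted. Then
$$c\,p^{-1}[\xi_j]_p\le\Big\|\sum_j\xi_j\Big\|_p\le Cp\,[\xi_j]_p, \tag{BG}$$
$$\Big\|\sum_j\xi_j\Big\|_p\le Cp\bigg(\Big\|\sum_j\mathbb E[\xi_j^2\mid\mathcal F_{j-1}]\Big\|_{p/2}^{1/2}+\Big(\sum_j\|\xi_j\|_p^p\Big)^{1/p}\bigg), \tag{BR}$$
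$$\Big\|\sum_j\mathbb E[b_j\mid\mathcal F_j]\Big\|_{p/2}\le Cp^2\Big\|\sum_jb_j\Big\|_{p/2}. \tag{DD}$$

These are the noncommutative Burkholder–Gundy [PX], Burkholder–Rosenthal [JX1] and dual Doob [J] inequalities. For the orders of the constants see [JX2, R]. Any polynomial bounds would suffice, at the cost of changing the exponent 7. Since the sequences are finite, the inequalities also apply to decreasing filtrations.

We write $D$ for classical relative entropy and $I$ for mutual information. If $W_1,\dots,W_m$ are conditionally independent given $U$, then
$$I(U;W_1,\dots,W_m)\le\sum_iI(U;W_i). \tag{3}$$

## 3. A chain that samples its own later stages

In this section $\Omega$ is finite, $\mu$ has full support, and $0<\eta\le1/8$. We regard $T$ as a reversible stochastic matrix acting on measures from the right. The hypothesis of Theorem 1 says that
$$D(\nu T\,\|\,\mu)\le\eta\,D(\nu\,\|\,\mu)\qquad\text{for every probability measure }\nu. \tag{4}$$
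Let $H$ be the Shannon entropy of $\mu$, and put $K=\lfloor1/(8\eta)\rfloor\ge1/(16\eta)$.

**Lemma 6.** *For each $n\ge1$ there is a Markov chain $X=U_0,U_1,\dots,U_n$ on finite sets, with $X\sim\mu$, that has the following properties. Let $\pi_j$ be the conditional law of $X$ given $U_j$, and let $Q_l(x,\cdot)$ be the conditional law of $U_l$ given $X=x$.*

(a) *Given $U_0,\dots,U_j$, the variable $U_{j+1}$ is a list of independent samples. It consists of $K$ samples with law $\pi_jT$ and, for each $l$ with $j+2\le l\le n$, of $K2^{l-j}$ samples with law $\pi_jTQ_l$.*

(b) *$I(X;U_j)\le4^{-j}H$ for all $j$.*

*Proof.* Define finite sets by downward recursion:
$$\Omega_{j+1}=\Omega^K\times\prod_{l=j+2}^n\Omega_l^{\,K2^{l-j}},\qquad j=n-1,\dots,0.$$
Let $\mathcal K$ be the set of tuples $Q=(Q_1,\dots,Q_n)$, where $Q_l$ is a stochastic matrix from $\Omega$ to $\Omega_l$ and
$$I(Q_l):=\sum_x\mu(x)\,D\big(Q_l(x,\cdot)\,\|\,\mu Q_l\big)\le4^{-l}H .$$
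For a fixed input law, mutual information is continuous and convex in the channel. Thus $\mathcal K$ is compact and convex. It is nonempty, since matrices with identical rows have $I(Q_l)=0$.

Given $Q\in\mathcal K$, apply rule (a) with these matrices $Q_l$. This defines a Markov chain recursively, because $\pi_j$ is determined by the part already constructed. Let $Q_j'(x,\cdot)$ be the conditional law of its $j$-th variable given $X=x$. It suffices to find a fixed point of $Q\mapsto Q'$.

*Continuity.* We have $Q_0'=\mathrm{Id}$ and
$$Q'_{j+1}(x,\cdot)=\sum_uQ_j'(x,u)\,(\pi_j^uT)^{\otimes K}\otimes\bigotimes_{l=j+2}^n(\pi_j^uTQ_l)^{\otimes K2^{l-j}},\qquad \pi_j^u(z)=\frac{\mu(z)Q_j'(z,u)}{\mu Q_j'(u)} .$$
Terms with $\mu Q_j'(u)=0$ are taken to be zero. The term indexed by $u$ has total mass at most $\mu Q_j'(u)/\mu(x)$, so it is continuous even where the denominator vanishes. Continuity of $Q\mapsto Q'$ follows by induction on $j$.

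*The map preserves $\mathcal K$.* We prove $I(X;U_j)\le4^{-j}H$ by induction. The case $j=0$ is an equality. If $Y$ is one of the samples with law $\pi_jT$, then (4) gives
$$I(U_j;Y)=\mathbb E\,D(\pi_jT\,\|\,\mu)\le\eta\,\mathbb E\,D(\pi_j\,\|\,\mu)\le\eta\,4^{-j}H .$$

Now let $V$ be one of the samples with law $\pi_jTQ_l$. The pair $(U_j,V)$ has the same law as the endpoints of a Markov chain $U_j\to X\to Y'\to V'$ whose last two transitions are $T$ and $Q_l$. By reversibility, $\operatorname{Law}(X\mid V')=\operatorname{Law}(Y'\mid V')\,T$. Data processing and (4) therefore give
$$I(U_j;V)\le I(X;V')\le\eta\,I(Y';V')=\eta\,I(Q_l)\le\eta\,4^{-l}H .$$

By (3),
$$I(X;U_{j+1})\le I(U_j;U_{j+1})\le K\eta\,4^{-j}H\Big(1+\sum_{r\ge2}2^r4^{-r}\Big)\le4^{-j-1}H .$$
Thus $Q'\in\mathcal K$, and Brouwer's theorem gives a fixed point. ∎

## 4. Proof of Theorem 1

### Reduction to a finite space

We may assume $0<\eta\le1/8$, since $\|T-E_\mu\|_{p,\mathcal M}\le2$ and the case $\eta=0$ follows by taking a limit.

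Given $F=\sum_if_i\otimes a_i$, choose increasing finite $\sigma$-algebras $\mathcal A_m$ such that all $f_i$ and $Tf_i$ are measurable for $\bigvee_m\mathcal A_m$. Let $\Pi_m$ be the corresponding conditional expectations. Then $\Pi_mT\Pi_m$ is a symmetric Markov operator on the finite set of atoms of $\mathcal A_m$ with positive measure. By Jensen's inequality it contracts entropy by the same factor $\eta$. Moreover $\Pi_mT\Pi_mF\to TF$ in $L_p$.

It therefore suffices to work in the setting of Section 3.

### The decomposition

Fix $n$ and take the chain of Lemma 6. Let $E_j$ be the conditional expectation onto $\sigma(U_j,\dots,U_n)$. These $\sigma$-algebras decrease. By the Markov property, $E_j[f(X)]=\pi_j(f)$.

For $0\le j<n$ define
$$d_j:L_2(\mu)\to L_2(\mathbb P),\qquad d_jf=(E_j-E_{j+1})[f(X)],\qquad \Delta_j=d_j^*d_j .$$
Set $d_j=0$ and $\Delta_j=0$ for all other $j$. Orthogonality of martingale differences gives
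$$\sum_j\|d_jf\|_2^2\le\|f\|_2^2,\qquad(\Delta_jf)(X)=\mathbb E[d_jf\mid X]. \tag{5}$$
It also gives $\sum_j\Delta_j=\mathrm{Id}-S_n$, where $\langle g,S_nf\rangle=\mathbb E[\pi_n(\bar g)\pi_n(f)]$. Hence
$$(\mathrm{Id}-S_n)\,T\,(\mathrm{Id}-S_n)=\sum_{r\in\mathbb Z}\Lambda_r,\qquad\Lambda_r=\sum_j\Delta_jT\Delta_{j+r}. \tag{6}$$

We estimate each diagonal $\Lambda_r$ in two ways.

**Lemma 7.** $\;\|\Lambda_r\|_{2,\mathcal M}\le2K^{-1/2}\,2^{-|r|/2}$.

*Proof.* Since $L_2(\mathcal M)$ is a Hilbert space, it suffices to treat scalar functions.

Suppose $U_{j+1}$ contains $m$ samples $V_1,\dots,V_m$ with law $\pi_jTQ$, where $Q$ is the identity or one of the $Q_l$. For $h\in L_2(\mu Q)$, the average $\hat h=m^{-1}\sum_ih(V_i)$ is a function of $U_{j+1}$. Thus
$$d_j(TQh)=(\mathrm{Id}-E_{j+1})\big[\pi_j(TQh)-\hat h\big].$$
Given $U_j$, the variables $h(V_i)$ are independent with mean $\pi_j(TQh)$. Each $V_i$ has unconditional law $\mu Q$. It follows that
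$$\|d_j(TQh)\|_2\le m^{-1/2}\|h\|_{L_2(\mu Q)}. \tag{7}$$

We claim that
$$\|d_jTd_l^*\|\le2K^{-1/2}\,2^{-|l-j|/2}. \tag{8}$$
Since $T=T^*$, taking adjoints lets us assume $l\ge j$. For $l\in\{j,j+1\}$, use (7) with $Q=\mathrm{Id}$ and $m=K$.

For $l\ge j+2$ and $\xi\in L_2(\mathbb P)$, put $\xi_l=(E_l-E_{l+1})\xi$ and $h(U_l)=\mathbb E[\xi_l\mid U_l]$. For every $g$,
$$\mathbb E[(d_lg)\,\xi]=\mathbb E[g(X)\xi_l]=\mathbb E[\pi_l(g)\xi_l]=\mathbb E[g(X)h(U_l)].$$
Thus $d_l^*\xi=Q_lh$, with $\|h\|_{L_2(\mu Q_l)}\le\|\xi\|_2$. Now (7) with $m=K2^{l-j}$ proves (8). This is the step that uses the fixed point.

Finally,
$$\langle g,\Lambda_rf\rangle=\sum_j\big\langle d_jg,\,(d_jTd_{j+r}^*)\,d_{j+r}f\big\rangle .$$
The lemma follows from (8), Cauchy–Schwarz and (5). ∎

**Lemma 8.** *For every $r$ and every $2\le p<\infty$, $\;\|\Lambda_r\|_{p,\mathcal M}\le Cp^6K^{-1/2}$.*

*Proof.* At the cost of a factor 2, we may assume that $F$ is self-adjoint. Put $F_j=\Delta_{j+r}F$ for $0\le j<n$. By (5), $F_j(X)^2\le\mathbb E[(d_{j+r}F)^2\mid X]$. Hence (BG) gives
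$$[F_j]_p\le[d_jF]_p\le Cp\,\|F\|_p. \tag{9}$$

Let $Y_{j1},\dots,Y_{jK}$ be the samples in $U_{j+1}$ with law $\pi_jT$. Put
$$\xi_{jk}=\pi_j(TF_j)-F_j(Y_{jk}),\qquad Z_j=\frac1K\sum_{k=1}^K\xi_{jk}.$$

*Forward in time.* In lexicographic order, the $\xi_{jk}$ are martingale differences. The $\sigma$-algebra preceding $\xi_{jk}$ is $\sigma(U_0,\dots,U_j,Y_{j1},\dots,Y_{j,k-1})$. Given this $\sigma$-algebra, the expectation of $\xi_{jk}^2$ is at most
$$\pi_j\big(T(F_j^2)\big)=E_j\big[T(F_j^2)(X)\big].$$
By (DD) for the decreasing filtration, the sum of these conditional expectations over $j$ and $k$ has $L_{p/2}$ norm at most
$$CKp^2\Big\|T\sum_jF_j^2\Big\|_{p/2}\le CKp^2[F_j]_p^2 .$$
Since each $Y_{jk}$ has law $\mu$, we also have
$$\sum_{j,k}\|\xi_{jk}\|_p^p\le2^pK\sum_j\|F_j\|_p^p\le2^pK\,[F_j]_p^p .$$
As $K^{1/p}\le K^{1/2}$, inequality (BR) gives $\|\sum_jZ_j\|_p\le Cp^2K^{-1/2}[F_j]_p$. The $Z_j$ are themselves martingale differences for the filtration $\sigma(U_0,\dots,U_{j+1})$. So (BG) yields
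$$[Z_j]_p\le Cp^3K^{-1/2}[F_j]_p. \tag{10}$$

*Backward in time.* The average $K^{-1}\sum_kF_j(Y_{jk})$ is a function of $U_{j+1}$. Therefore
$$d_j(TF_j)=Z_j-E_{j+1}Z_j .$$
From $(E_{j+1}Z_j)^2\le E_{j+1}(Z_j^2)$ and (DD), we get $[d_j(TF_j)]_p\le Cp\,[Z_j]_p$. The variables $d_j(TF_j)$ are martingale differences for the decreasing filtration, so (BG) gives
$$\Big\|\sum_jd_j(TF_j)\Big\|_p\le Cp^2[Z_j]_p. \tag{11}$$

By (5), $(\Lambda_rF)(X)=\mathbb E\big[\sum_jd_j(TF_j)\mid X\big]$. Combining (9), (10) and (11) proves the lemma. ∎

### Conclusion

Let $\theta=1/(p-1)$, so that $\frac1p=\frac\theta2+\frac{1-\theta}{2p}$. Apply complex interpolation of noncommutative $L_p$ spaces, using Lemma 7 at exponent 2 and Lemma 8 at exponent $2p$. This gives
$$\|\Lambda_r\|_{p,\mathcal M}\le Cp^6K^{-1/2}\,2^{-|r|/(2p)}.$$
Summing over $r$ in (6), we obtain
$$\|(\mathrm{Id}-S_n)T(\mathrm{Id}-S_n)\|_{p,\mathcal M}\le Cp^7K^{-1/2}\le4Cp^7\sqrt\eta .$$

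By Lemma 6(b), $\mathbb E\,D(\pi_n\|\mu)\le4^{-n}H$. Pinsker's inequality shows that the finite matrices $S_n$ converge to $E_\mu$ as $n\to\infty$. Since $(\mathrm{Id}-E_\mu)T(\mathrm{Id}-E_\mu)=T-E_\mu$, the first assertion of Theorem 1 follows. For the second, take $T=P_t$ and $\eta=e^{-\alpha t}$. ∎

## 5. Proof of Theorem 2

We compare $F$ with its image under the resolvent
$$G_t=(1+tA)^{-1}=\int_0^\infty e^{-s}P_{ts}\,ds .$$
The next lemma does not use (1). Trace inequalities of the type (12) also underlie [HT2, GJXZ].

**Lemma 9.** *For $F$ as in Theorem 2 and $t>0$,*
$$\|F-G_tF\|_p\le\sqrt{tp/2}\;\|\Gamma(F)^{1/2}\|_p .$$

*Proof.* Let $\psi(s)=|s|^{p-2}s$. We first show that for self-adjoint $a,b,w\in\mathcal M$,
$$\tau\big[(w-(a-b))(\psi(a)-\psi(b))\big]\le\frac{p-1}4\,\tau\big[w^2(|a|^{p-2}+|b|^{p-2})\big]. \tag{12}$$

The divided difference $\varphi(s,s')=(\psi(s)-\psi(s'))/(s-s')$ extends continuously to the diagonal and satisfies
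$$0\le\varphi(s,s')\le(p-1)(|s|^{p-2}+|s'|^{p-2}).$$
Left multiplication $L_a$ and right multiplication $R_b$ are commuting self-adjoint operators on $L_2(\mathcal M)$. Put $J=\varphi(L_a,R_b)\ge0$ and $z=a-b=(L_a-R_b)1$. Then $Jz=\psi(a)-\psi(b)$. Expanding $\langle z-w/2,J(z-w/2)\rangle\ge0$ gives $\langle w-z,Jz\rangle\le\frac14\langle w,Jw\rangle$. The upper bound on $\varphi$ now proves (12).

Put $v=G_tF$ and $u=F-v$. Both are bounded, $v$ lies in the domain of $A$, and $tAv=u$. Let $(X,X')$ be the exchangeable pair with $X\sim\mu$ and transition operator $P_h$. Apply (12) with $a=u(X)$, $b=u(X')$ and $w=F(X)-F(X')$. Exchangeability gives
$$\begin{aligned}
\frac1hE_\mu\tau\big[(v-P_hv)\psi(u)\big]
&=\frac1{2h}\,\mathbb E\,\tau\big[(v(X)-v(X'))\big(\psi(u(X))-\psi(u(X'))\big)\big]\\
&\le\frac{p-1}2\,E_\mu\tau\big[\Gamma_h(F)\,|u|^{p-2}\big].
\end{aligned}$$
Let $h\downarrow0$ and apply Hölder's inequality:
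$$\frac1t\|u\|_p^p\le\frac{p-1}2\,\|\Gamma(F)\|_{p/2}\,\|u\|_p^{p-2}.$$
This proves the lemma. ∎

To prove Theorem 2, assume $E_\mu F=0$. By Theorem 1, $\|P_sF\|_p\le\frac14\|F\|_p$ for $s\ge t_p:=C\alpha^{-1}\log p$. For smaller $s$, the operator $P_s$ is a contraction. With $t=4t_p$ we get
$$\|G_tF\|_p\le\Big(\frac{t_p}t+\frac14\Big)\|F\|_p=\frac12\|F\|_p .$$
Hence, by Lemma 9,
$$\|F\|_p\le2\|F-G_tF\|_p\le\sqrt{8p\,t_p}\;\|\Gamma(F)^{1/2}\|_p .\qquad∎$$

## 6. Consequences and sharpness

**Proof of Corollary 3.** For the normalized trace on $M_d$, we have $\|a\|\le d^{1/\ell}\|a\|_\ell\le e\|a\|_\ell$. The assertion for general semigroups is therefore Theorem 2 with $p=\ell$.

On $\mathbb R^n$, the measure $\mu_\varepsilon=\mu*N(0,\varepsilon\,\mathrm{Id})$ has a smooth positive density and log-Sobolev constant at most $\kappa+\varepsilon$. Its Langevin semigroup satisfies (1) with $\alpha=2/(\kappa+\varepsilon)$ [BGL, Theorem 5.2.1]. For $F\in C_c^\infty$ we have $\Gamma(F)=\sum_i(\partial_iF)^2$. Applying Theorem 2 and letting $\varepsilon\to0$ gives, with respect to $\mu$,
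$$\|F-E_\mu F\|_p\le C\sqrt{\kappa\,p\log p}\;[\partial_iF]_p .$$
Mollification extends this to $C_c^1$. Since $\mu$ has moments of all orders, the cutoffs $\chi(x/R)F(x)$ extend it to Lipschitz $C^1$ maps.

For every unit vector $w$,
$$|\nabla\langle w,Fw\rangle|^2\le\sum_i\langle w,(\partial_iF)^2w\rangle\le\sigma^2 .$$
So $F$ is $\sigma$-Lipschitz in operator norm, and taking $p=\ell$ proves the expectation bound. The scalar Herbst inequality [BGL, §5.4], applied to $\|F-E_\mu F\|$, gives the tail bound. ∎

**Proof of Corollary 4.** Let $p=b+1$ and $q=p/(p-1)$. By duality, Theorem 1 bounds the norm of $P_t-E_\mu$ on $L_q(\mu;S_q)$ by $Cp^7e^{-\alpha t/2}$, where $S_q$ is the Schatten class. In dimension $2^b$ we have $\|a\|_{\rm tr}\le2\|a\|_{S_q}$. Also $\|\rho(x)\|_{S_q}\le1$. The claim follows. ∎

**Proof of Corollary 5.** Put $x=\pm c\sqrt\alpha\,(F-E_\mu F)$. By Theorem 2, we can choose $c$ so that $\|x\|_k\le\sqrt{k\log k}$ for all $k\ge2$. For $\lambda>0$,
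$$E_\mu\tau e^{\lambda x}\le1+\sum_{k\ge2}\Big(\frac{e^2\lambda^2\log k}k\Big)^{k/2}.$$

Let $a=\lambda^2\log(2+\lambda)$. If $\lambda\le1$, the sum is at most $C\lambda^2$. If $\lambda>1$, the terms with $k\ge C_0a$ are at most $2^{-k}$, for a suitable absolute $C_0$. Each remaining term is at most $(Ca/k)^{k/2}\le e^{Ca}$. In both cases $\log E_\mu\tau e^{\lambda x}\le Ca$.

The Gibbs variational inequality gives $\lambda E_\mu\tau(\rho x)\le\mathcal H+Ca$. If $\mathcal H=0$, then $\rho=1$ and there is nothing to prove. Otherwise take $\lambda^2=\mathcal H/\log(2+\mathcal H)$, and use $E_\mu\tau[\rho(F-E_\mu F)]=E_\mu\tau[F(\rho-E_\mu\rho)]$. ∎

**Sharpness of Theorem 1.** The Ornstein–Uhlenbeck semigroup on $\mathbb R$ satisfies (1) with $\alpha=2$. For $f(x)=\operatorname{sign}x$ we have $|P_tf(x)|\ge c\min(1,e^{-t}|x|)$. Since $\mu\{|x|\ge\sqrt p\}^{1/p}\ge c$, it follows that
$$\|P_t-E_\mu\|_{p,\mathbb C}\ge c\min\big(1,\sqrt{p\eta}\big),\qquad\eta=e^{-2t}.$$
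So the power of $\eta$ cannot be improved, and some positive power of $p$ is necessary.

If $\|P_t-E_\mu\|_{p,\mathbb C}\le\frac14$, then $\|P_{mt}-E_\mu\|_{p,\mathbb C}\le4^{-m}<c$ for an absolute integer $m$. This forces $t\ge(\log p)/(2m)$.

**Sharpness of Corollary 4.** Consider the walk on $\{0,1\}^b$ that refreshes each coordinate at rate one. It satisfies (1) with $\alpha=1$. If the memory stores the starting point, the left side of Corollary 4 is twice the total variation distance to equilibrium. This distance becomes small only after time of order $\log b$.
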